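\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\DM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bx}{\mathbf x}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\overline{\omega}}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PGL}{\operatorname{PGL}}

\newtheorem{thm}{Theorem}[section]
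\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{The order of the determinant bundle of an abelian scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a symmetric, relatively ample line bundle $L$ of degree $d$ on an
abelian scheme, the class $2\det\pi_*L+d\,\om$ in the Picard group of the
base is known to be annihilated by $12$. For every type of polarization we
find the best possible bound on the order of this class, and of its natural
half when $d$ is even. The base is arbitrary, so the polarization may be
inseparable. In particular, $12$ can always be replaced by $6$ when $d$ is
even, and the theorems proved by Kouvidakis for complex families hold in all
characteristics.
\end{abstract}

\maketitle

Let $\pi:A\to S$ be an abelian scheme of relative dimension $g$, and let $L$
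be a symmetric, relatively ample line bundle on $A$ with a trivialization
along the zero section. Put $d=\rk\pi_*L$, and let $\om_A$ be the pull-back of
$\omega_{A/S}$ by the zero section. We study the elements
$$\De(L)=2\cdot\det\pi_*L+d\cdot\om_A,\qquad
\De'(L)=\det\pi_*L+\frac d2\cdot\om_A\quad(d\text{ even})$$
of $\Pic(S)$. By a theorem of Faltings and Chai (\cite{FC}, I, 5.1) the order
of $\De(L)$ divides $4d^3$. Polishchuk \cite{Po} removed most of the factor
$d^3$ and bounded the order in terms of $g$ alone. Maillot and R\"ossler
\cite{MR} then proved that $12\cdot\De(L)=0$, and that no smaller integer works
for all $L$. Tang \cite{Ta} made their isomorphism compatible with base change.

More is known for complex families with a polarization of given type
$(d_1,\ldots,d_g)$. Kouvidakis \cite{Ko} showed that the factor $3$ is needed
only when $3\mid d_g$ and $3\nmid d_{g-1}$. He also showed that the
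$2$-primary part of $\De'(L)$ vanishes if $L$ is totally symmetric and
$g\ge3$. The first result was extended to schemes over $\Z[\frac13]$ in
\cite{Po}, Theorem 0.2. Remark 3 after that theorem asks for the second one in
positive characteristic.

Here we find the exact bound for each type, with no condition on the residue
characteristics. Let $K(L)$ be the kernel of $\phi_L:A\to\hat A$, and let
$K(L)_n$ be its $n$-torsion subgroup scheme. Given $D=(d_1,\ldots,d_g)$ with
$d_1|\cdots|d_g$, we say that $L$ has {\it type} $D$ if for every $n$ the
group $K(L)_n$ is locally free of order $\prod_i\gcd(n,d_i)^2$. If $d$ is
invertible on $S$ this is the usual notion. Over a field every $L$ has a type,
given by the elementary divisors of the polarization on the Tate and
Dieudonn\'e modules (cf.\ \cite{dJ}). Put
$$\De^*(L)=\begin{cases}\De(L)&d\text{ odd},\\ \De'(L)&d\text{ even},\end{cases}
\qquad\qquad
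N(D)=\frac{4\cdot\gcd(3,d)}{\gcd(12,\,d_1\cdots d_{g-1})}.$$

\begin{thm}\label{main1}
Let $S$ be any scheme. If $L$ has type $D$, then
$$N(D)\cdot\De^*(L)=0.$$
For every $D$ and every field $k$ there is a family of type $D$ over a smooth
$k$-variety for which $\De^*(L)$ has order exactly $N(D)$.
\end{thm}

Thus for $g\ge2$ the optimal bound on the $2$-primary part of $\De(L)$ is $4$
if $d$ is odd, $2$ if $d_g$ is the only even $d_i$, and $1$ otherwise. The type
can jump in characteristics dividing $d$. The next two theorems allow this.

\begin{thm}\label{main2}
Let $S$ be any scheme.
\begin{enumerate}
\item One always has $4\cdot\gcd(3,d)\cdot\De^*(L)=0$. In particular,
$6\cdot\De(L)=0$ if $d$ is even.
\item Let $n>1$ be a power of a prime $p$, and let $r\ge1$. Assume that
$K(L)_n$ is locally free of order $n^{2r}$ and that all fibers of $K(L)_p$
have order $p^{2r}$. Then
$$\frac{4\cdot\gcd(3,d)}{\gcd(12,n^{r-1})}\cdot\De^*(L)=0.$$
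\end{enumerate}
\end{thm}

\begin{thm}\label{main3}
If $S$ is seminormal (for example, normal), then $\De^*(L)$ is annihilated by
the least common multiple of the numbers $N(D)$, where $D$ runs through the
types of the fibers. This fails for some non-reduced $S$.
\end{thm}

\noindent{\bf Remarks.} 1. The equalities in Theorems \ref{main1} and
\ref{main2} are proved in the Picard groups of the corresponding moduli stacks
over $\Z$. So they come from isomorphisms compatible with base change.

\noindent 2. For odd $d$ the first part of Theorem \ref{main2} is due to
Maillot and R\"ossler; we obtain a different proof. The type $(1,\ldots,1,d)$
shows that this part is optimal for all $g$ and $d$, over every field.

\noindent 3. We do not know whether Theorem \ref{main3} holds for all reduced
$S$. Nor do we know whether in Theorem \ref{main1} it would be enough to assume
that $K(L)$ is annihilated by $d_g$.

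\medskip

Theorem \ref{main2}, applied with $n=2$ and with $n=3$, answers Polishchuk's
question.

\begin{cor}
Let $S$ be any scheme. Assume that $g\ge3$ and that $\phi_L$ is divisible by
$2$, as is the case for totally symmetric $L$. Then $3\cdot\De'(L)=0$. If
moreover $K(L)_3$ is locally free of constant order different from $9$, then
$\De'(L)=0$.
\end{cor}

As in \cite{MB1}, VIII, and \cite{Po}, we compare determinant bundles along
isogenies. In section \ref{isog} we write an explicit comparison map for an
isogeny of prime degree. In section \ref{zero} we use it to construct a
trivialization in characteristic zero, starting from the case $d=1$. This
takes the place of the transformation law of theta functions used in
\cite{Ko} (see \cite{Ca} for an algebraic version of that law). In section
\ref{ord} we show that the trivialization has no zeros or poles at ordinary
points. It then extends to the whole moduli stack, provided the stack is
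Cohen--Macaulay. This is proved in section \ref{loc} by the method of local
models \cite{RZ}, using a theorem of G\"ortz. The upper bounds are deduced in
section \ref{bounds}, and the examples are given in section \ref{comp}.

\medskip

\noindent{\bf Notation.} A {\it pair} is a couple $(A,L)$ as above, and $d$ is
its {\it degree}. We write $V_L=\pi_*L$, and for $cd$ even
$$\cD^c(L)=(\det V_L)^{\ot c}\ot\om_A^{\,\ot cd/2}.$$
The theta group $G(L)$ is a central extension of $K(L)$ by $\mathbb G_m$ acting
on $V_L$, and $e^L$ is its commutator pairing, which is perfect (see
\cite{Mu1}, \cite{Mu2}, \cite{MB1}). We denote by $\cX_{g,d}$ the stack of
pairs over $\Z$, and by $\cA_{g,d}$ the stack of abelian schemes with a
polarization of degree $d^2$. The morphism $\cX_{g,d}\to\cA_{g,d}$ is a torsor
under $\hat A_2$, so it is finite and flat. For an elliptic curve $E/S$ with
zero section $e$ we put $L_n=\cO(n\cdot e)\ot\omega_{E/S}^{n}$.

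\section{Isogenies of prime degree}\label{isog}

The normalized isomorphism $[-1]^*L\simeq L$ defines an involution $\iota$ of
$L$, which acts on $V_L$ and normalizes $G(L)$. Call $U\in G(L)$
{\it symmetric} if $\iota U\iota=U^{-1}$. The symmetric lifts of a point of
$K(L)$ form a $\mu_2$-torsor. Let $U$ and $Z$ be symmetric, with
$ZU=\epsilon UZ$. Then a scalar multiple $\kappa UZ$ is symmetric if and only
if $\kappa^2=\epsilon$, and in this case
\begin{equation}\label{power}
(\kappa UZ)^j=\kappa^{j^2}U^jZ^j.
\end{equation}
It follows that the square of a symmetric lift defines a homomorphism
$$e_*:K(L)_2\to\mu_2.$$

By a {\it descent} of $L$ we mean a pair $(B,N)$ together with an isogeny
$\alpha:A\to B$ of prime degree $p$ such that $\alpha^*N\simeq L$. By Mumford's
theory, a descent is the same as a locally free subgroup $H\subset K(L)$ of
order $p$, together with a lifting $\wt H\subset G(L)$ consisting of symmetric
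elements. One has $V_N=V_L^{\wt H}$ and $K(N)=H^\perp/H$, and $G(N)$ is the
quotient by $\wt H$ of its centralizer. Over $\C$, a subgroup $H$ of odd prime
order has exactly one such lifting. A subgroup of order $2$ has two if
$e_*(H)=1$, and none otherwise.

Let us say that a positive integer $c$ is {\it admissible} for $L$ if $8\mid cd$
and $K(L)$ is annihilated by
$$\frac{cd}{4\cdot\gcd(3,d)}.$$
Then $pc$ is admissible for every descent of degree $p$. If $L$ has type $D$,
the admissible integers are the multiples of $N(D)$ when $d$ is even, and the
multiples of $2N(D)$ when $d$ is odd. So for the least admissible $c$ the class
of $\cD^c(L)$ is $N(D)\cdot\De^*(L)$.

Suppose that $S$ is a $\Q$-scheme, that $c$ is admissible, and that $(B,N)$ is
a descent. Let $U$ be a symmetric lift of a section of $K(L)$ which lies
nowhere in $H^\perp$. Then $V_L=\bigoplus_{j=0}^{p-1}U^jV_N$. We define an
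isomorphism $\Phi_{N,U}:\cD^{pc}(N)\to\cD^c(L)$ by
$$v^{\ot pc}\ot\nu^{\ot cd/2}\longmapsto
p^{-cd/2}\,(v\wedge Uv\wedge\cdots\wedge U^{p-1}v)^{\ot c}\ot
(\alpha^*\nu)^{\ot cd/2},$$
where $v$ and $\nu$ are local generators of $\det V_N$ and $\om_B$. All these
data are classified by stacks which are finite \'etale over the smooth stack
$\cX_{g,d}\ot\Q$. Hence identities between the maps $\Phi_{N,U}$ can be checked
at complex points.

\begin{lem}\label{indep}
The map $\Phi_{N,U}$ does not depend on $U$.
\end{lem}

\begin{proof}
Let $Z$ be a symmetric lift of $z\in H^\perp$. We claim that
\begin{equation}\label{detZ}
\det(Z|V_N)^c=1.
\end{equation}
Since $\iota$ preserves $V_N$ and conjugates $Z$ to $Z^{-1}$, the determinant is
$\pm1$. So we may assume that $c$ is odd. Let $o$ be the order of $z$ in
$K(N)$. On $V_N$ we have $Z^o=\pm1$, and conjugation by $G(N)$ multiplies $Z$ by
all $o$-th roots of unity. Hence the characteristic polynomial of $Z$ on $V_N$
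is $(t^o\mp1)^{d/(po)}$. The exponent is even, because $o$ divides $cd/4$ and
$c$ is odd. This proves (\ref{detZ}).

Any other choice of $U$ has the form $\kappa U^aZ$, with $p\nmid a$ and $Z$ as
above. Replacing $U$ by $U^a$ multiplies $\bigwedge_jU^jv$ by $(\pm1)^{d/p}$ and
by a power of $\det(U^p|V_N)$. Both factors have trivial $c$-th power, since
$cd/p$ is even and (\ref{detZ}) applies to $U^p$. By (\ref{power}), replacing
$U$ by $\kappa UZ$ multiplies $\bigwedge_jU^jv$ by a power of $\det(Z|V_N)$ and
by $\kappa^{(d/p)\sum j^2}$. The $c$-th power of the last factor is
$$\epsilon^{\,cd(p-1)(2p-1)/12},$$
where $\epsilon=\kappa^2$ is a value of $e^L$. If $p\ne3$, then $3$ divides
$(p-1)(2p-1)$ and $K(L)$ is annihilated by $cd/4$. If $p=3$, then $K(L)$ is
annihilated by $cd/12$. In both cases we get $1$.
\end{proof}

From now on we write $\Phi_N$ for $\Phi_{N,U}$. It is defined globally, since
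$U$ exists \'etale locally. Call two descents {\it adjacent} if their kernels
$H_1$, $H_2$ are distinct and $e^L(H_1,H_2)=1$. Then the subgroup
$\wt H_1\wt H_2$ defines a pair $(B_{12},N_{12})$, which is a descent of both
$N_1$ and $N_2$.

\begin{lem}\label{square}
For adjacent descents of degrees $p_1$ and $p_2$, the two compositions
$$\cD^{p_1p_2c}(N_{12})\to\cD^{p_ic}(N_i)\to\cD^c(L),\qquad i=1,2,$$
coincide.
\end{lem}

\begin{proof}
Choose symmetric lifts $U_1$, $U_2$ of points
$x_1\in H_2^\perp\setminus H_1^\perp$ and
$x_2\in H_1^\perp\setminus H_2^\perp$. By Lemma \ref{indep} we can use them to
compute all four maps. Let $v$ generate $\det V_{N_{12}}$, and put
$m=d/(p_1p_2)$. We have to compare the $c$-th powers of
$\bigwedge_i\bigwedge_jU_1^iU_2^jv$ and $\bigwedge_j\bigwedge_iU_2^jU_1^iv$.
Their ratio is
$$(\pm1)^{cm}\cdot e^L(x_1,x_2)^{\pm cm\binom{p_1}2\binom{p_2}2}.$$
It equals $1$, because $cm$ is even and
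$cm\binom{p_1}2\binom{p_2}2=\frac{cd}4(p_1-1)(p_2-1)$.
\end{proof}

The next lemma explains the factor $p^{-cd/2}$.

\begin{lem}\label{integral}
Let $R$ be a noetherian local ring, flat over $\Z$, and let $(B,N)$ be a descent
of a pair over $R$, with kernel $H\simeq\mu_p$ or $H\simeq\Z/2\Z$. Then the map
$\Phi_N$, defined over $R\ot\Q$, extends to an isomorphism over $R$.
\end{lem}

\begin{proof}
We may replace $R$ by a faithfully flat local extension. The map from $K(L)$ to
the Cartier dual of $H$ is faithfully flat. So we may assume that $U$ is a
symmetric lift of a point $x\in K(L)(R)$ for which $e^L(\cdot,x)$ is the
tautological character of $\mu_p$, respectively the sign character of $\Z/2\Z$.

Let $H\simeq\mu_p$. Then $V_L$ is the direct sum of the weight spaces of
$\wt H$, and $U$ permutes them cyclically. So $\bigwedge_jU^jv$ generates
$\det V_L$. The cokernel of $\alpha^*$ on invariant $1$-forms is the module of
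invariant $1$-forms on $\mu_p$, which is $R/pR$. So $\alpha^*\nu$ is $p$ times a
generator of $\om_A$.

Let $H\simeq\Z/2\Z$, and let $h$ generate $\wt H$. Then $\alpha$ is \'etale, so
$\alpha^*\nu$ generates $\om_A$. Let $N^-$ be the kernel of $1+h$ on
$\alpha_*L$. The sequence
$$0\to N\to\alpha_*L\xrightarrow{\,1-h\,}N^-\to0$$
is exact, as one sees \'etale locally on $B$. It remains exact after taking
global sections, since $R^1\pi_*N=0$. The sections of $N^-$ form the module
$UV_N$, on which $1-h$ acts as $2$. So $v\wedge Uv$ is $2^{d/2}$ times a
generator of $\det V_L$.

In both cases the power of $p$ that appears cancels $p^{-cd/2}$.
\end{proof}

\section{Characteristic zero}\label{zero}

In this section and the next one we assume that $g\ge2$. We use the case $d=1$
of the theorem of Faltings and Chai in the following form: the line bundle
$\cD^8(L)$ is trivial on the stack $\cX_{g,1}$ over $\Z$ (see \cite{FC}, I, 5.1,
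\cite{MB2}, and Remark 1 after Theorem 0.2 in \cite{Po}).

\begin{prop}\label{trivQ}
To every pair over a $\Q$-scheme and every admissible $c$ one can attach a
trivialization $s_c(L)$ of $\cD^c(L)$, compatible with base change, so that
\begin{enumerate}
\item $s_{mc}(L)=s_c(L)^{\ot m}$ for all $m\ge1$;
\item $s_c(L)=\Phi_N(s_{pc}(N))$ for every descent $N$ of degree $p$;
\item for $d=1$ the section $s_8(L)$ extends to a trivialization on
$\cX_{g,1}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $d=1$ we take the powers of a trivialization $\sigma$ of $\cD^8(L)$ on
$\cX_{g,1}$. The involution $\iota$ acts on the line bundle $V_L$ by an
invertible function on $\cX_{g,1}$, the {\it parity} of $L$. In Case 4 below
we will decide whether to multiply $\sigma$ by this function.

Let $d>1$ and argue by induction. The descents form a finite \'etale surjective
covering of $\cX_{g,d}\ot\Q$. So formula (2) defines $s_c(L)$, and (1) holds,
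once we show that
$$\rho(N,N'):=\Phi_N(s_{pc}(N))\,/\,\Phi_{N'}(s_{p'c}(N'))=1$$
for any two descents $N$, $N'$ of a complex pair.

By the Appell--Humbert theorem, such a pair is given by a triple $(\La,E,\chi)$
and a point of the Siegel space of $(\La,E)$. Here $\La$ is a lattice, $E$ is an
integral alternating form on it, and $\chi:\La\to\{\pm1\}$ satisfies
$$\chi(v+w)=\chi(v)\chi(w)(-1)^{E(v,w)}.$$
A descent is a triple $(\La',E,\chi')$ of the same kind, where $\La'$ contains
$\La$ with prime index and $\chi'$ extends $\chi$. One has $e_*(v/2)=\chi(v)$
whenever $v/2\in K(L)$. With these discrete data fixed, $\rho(N,N')$ is a
holomorphic function on the Siegel space, invariant under a subgroup of finite
index in $\Sp(\La,E)$. Since $g\ge2$, it is constant by Koecher's principle.
Therefore
\begin{equation}\label{inv}
\rho(\gamma N,\gamma N')=\rho(N,N')
\end{equation}
for every automorphism $\gamma$ of $(\La,E,\chi)$. Note also that
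$\rho(N,N')\rho(N',N'')=\rho(N,N'')$.

\smallskip
{\it Case 1: $d$ is not prime, and not all descents have the same kernel.}
By Lemma \ref{square} and the induction hypothesis, $\rho=1$ for adjacent
descents. So it suffices to show that the graph of descents is connected.
Descents of different degrees are adjacent, which settles the case when $d$ is
not a prime power. Let $d=p^k$ with $k\ge2$. The kernels of descents are the
lines in an $\F_p$-vector space $T$, equal to $K(L)_p$ for odd $p$ and to
$\ker e_*$ for $p=2$. By assumption $\dim T\ge2$. If $\dim T\ge3$, then every
line is orthogonal to some other line, and any two non-orthogonal lines are
orthogonal to a third one. If $\dim T=2$, then $T=K(L)_p$, because the latter
space has even dimension. Hence $K(L)\simeq(\Z/p^k\Z)^2$, and $T$ is isotropic.
In both cases the graph is connected.

\smallskip
In the remaining cases either $d$ is prime, or $K(L)\simeq(\Z/2^k\Z)^2$ and
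$e_*\ne1$. So the type is $(1,\ldots,1,d)$. Write $\La$ as an orthogonal sum
$\La_0\oplus\La_1$, where $\La_0$ is unimodular and $\La_1$ has rank $2$.

\smallskip
{\it Case 2: $d=p$ is prime, and $e_*=1$ if $p=2$.}
For a primitive $v\in\La_1$ let $N_v$ be the descent with $\La'=\La+\Z v/p$ and
$\chi'(v/p)=\chi(v)$. Every descent has this form. Indeed, for odd $p$ a descent
is determined by its kernel. For $p=2$ the two descents with a given kernel are
$N_v$ and $N_{v+2w}$, where $(v,w)$ is a basis of $\La_1$. The stabilizer of
$\chi$ in $\SL(\La_1)$ is the whole group if $p=2$, and it maps onto
$\SL(\La_1/p\La_1)$ if $p$ is odd. By (\ref{inv}), $\rho(N_v,N_w)$ takes the
same value $\rho$ for all $v,w\in\La_1$ with $E(v,w)=p$. The vectors $v$, $v+w$,
$w$ give $\rho^2=\rho$, so $\rho=1$. Finally, any two primitive vectors are
joined by a sequence in which consecutive terms form a basis.

\smallskip
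{\it Case 3: $d=2^k$ with $k\ge2$, and $e_*\ne1$.}
The admissible integers are the multiples of $4$, so we may take $c=4$. Choose
a basis $(v,w)$ of $\La_1$ with $\chi(v)=1$ and $\chi(w)=-1$. There are two
descents $N$, $N'$. They have the same lattice $\La'=\La+\Z v/2$ and are
distinguished by the sign of $\chi'(v/2)$. Since $\chi'(v/2+w)=-\chi'(v/2)$,
they are interchanged by the automorphism $v\mapsto v+2w$, $w\mapsto w$.

We have $V_L=V_N\oplus V_{N'}$, and any $U$ as in section \ref{isog}
interchanges the summands. Let $t:\cD^4(N)\to\cD^4(N')$ be the isomorphism
induced by $U$. It does not depend on $U$, by Lemma \ref{indep}. Using $U^{-1}$
we see that the analogous map from $N'$ to $N$ is $t^{-1}$. Since $k\ge2$, the
integer $4$ is admissible for $N$ and $N'$, so we can write
$t(s_4(N))=\rho_0\cdot s_4(N')$. Again $\rho_0$ is constant on the Siegel
space. Interchanging $N$ and $N'$ gives $\rho_0=\rho_0^{-1}$. By the
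definitions $\Phi_{N,U}=\Phi_{N',U^{-1}}\circ t^{\ot2}$, and
$s_8=s_4^{\ot2}$ for $N$ and $N'$. Hence $\rho(N,N')=\rho_0^2=1$.

\smallskip
{\it Case 4: $d=2$ and $e_*\ne1$.}
Take $c=4$ and choose $v,w$ as in Case 3. Adding $w$ to some vectors of a
symplectic basis of $\La_0$, we can arrange that $\chi=1$ on this basis. After
adjusting $\La_1$, we see that all triples $(\La,E,\chi)$ of the present kind
are isomorphic. The parity of a descent is the Arf invariant of $\chi'$. Since
$\chi(w)=-1$ and $\chi'(v/2)=\pm1$, there is one even descent $N$ and one odd
descent $N'$. Thus $\rho=\rho(N,N')$ is a constant function on a geometrically
connected stack over $\Q$, and so $\rho\in\Q^*$.

Let $\ell$ be a prime. Take an elliptic curve $C$ containing $\mu_2$ over a
discrete valuation ring of characteristic $(0,\ell)$. The pull-back of $L_1$
from $C/\mu_2$ has degree $2$ and differs from $L_2$, so it has $e_*\ne1$. Its
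external product with $g-1$ copies of $L_1$ is a pair of the present kind. Both
descents of this pair have kernel $\mu_2$ and are defined over the valuation
ring, since their liftings differ by the tautological character of $\mu_2$. By
Lemma \ref{integral}, $\rho$ is a unit at $\ell$. Therefore $\rho=\pm1$.
Multiplying $\sigma$ by the parity changes the sign of $\rho$, so we can choose
$\sigma$ with $\rho=1$. This is the only condition imposed on $\sigma$.
\end{proof}

\section{Ordinary points}\label{ord}

\begin{prop}\label{ordinary}
Let $R$ be a noetherian local ring, flat over $\Z$, with residue
characteristic $\ell>0$. Let $(A,L)$ be a pair over $R$ with ordinary closed
fiber, and let $c$ be admissible over $R\ot\Q$. Then $s_c(L)$ is a generator of
the $R$-module $\cD^c(L)$.
\end{prop}

\begin{proof}
We use induction on $d$, the case $d=1$ being Proposition \ref{trivQ}(3). We
may replace $R$ by a faithfully flat noetherian local extension, and we keep it
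strictly henselian. By Lemma \ref{integral} and Proposition \ref{trivQ}(2), it
suffices to find a descent with kernel $\mu_p$ or $\Z/2\Z$.

Let $p$ be a prime dividing $d$. First we find a subgroup $H\subset K(L)$ of one
of these forms, with $e_*(H)=1$ if $p=2$. If $p\ne\ell$, then
$K(L)_p\simeq\mu_p^j$ with $j\ge2$. If $p=\ell$, the $p$-primary part of $K(L)$
is an extension of a constant group $Q\ne0$ by the Cartier dual of $Q$. So it
contains $\mu_p^j$, where $j=\dim Q/pQ$. Thus we can take $H\simeq\mu_p$, unless
$p=\ell=2$, $Q\simeq\Z/2^k\Z$, and $e_*$ restricts to an isomorphism
$\mu_2\to\mu_2$. In that case extend $R$ so that a generator of $Q$ lifts to a
point $x$ of the $2$-primary part. This part is symplectic of order $4^k$, so
$2^kx=0$, as one checks over $R\ot\Q$. Choose $y\in\mu_2(R)$ with
$e_*(2^{k-1}x+y)=1$. The point $2^{k-1}x+y$ is nonzero in the closed fiber, so
it generates a subgroup $H\simeq\Z/2\Z$.

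The pairing $e^L$ is trivial on $H$, since this is so over $R\ot\Q$. Hence the
symmetric elements over $H$ form a commutative extension of $H$ by $\mu_2$, and
we have to split it. For odd $p$ take its $p$-primary part. For $p=2$ the
extension is annihilated by $2$. If $H\simeq\mu_2$, it is therefore Cartier dual
to $(\Z/2\Z)^2$, and splits. If $H\simeq\Z/2\Z$, it splits once we extend $R$ so
that the generator lifts.
\end{proof}

We need the following results of Mumford, Norman and Oort (\cite{Oo},
\cite{NO}). The stack $\cA_{g,d}$ is a flat local complete intersection over
$\Z$, with fibers of pure dimension $g(g+1)/2$. The ordinary points are dense
in every fiber of positive characteristic.

\begin{cor}\label{extend}
Let $Z\subset\cA_{g,d}$ be a locally closed substack which is Cohen--Macaulay
and flat over $\Z$, with fibers of pure dimension $g(g+1)/2$. Let $\wt Z$ be its
preimage in $\cX_{g,d}$. If $c$ is admissible over $\wt Z\ot\Q$, then $s_c(L)$
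extends to a trivialization of $\cD^c(L)$ on $\wt Z$.
\end{cor}

\begin{proof}
The stack $\wt Z$ is finite and flat over $Z$, so it is also Cohen--Macaulay
and flat over $\Z$. The generic points of $\wt Z\ot\F_\ell$ lie over generic
points of $\cA_{g,d}\ot\F_\ell$, so they are ordinary. By Proposition
\ref{ordinary}, the section $s_c(L)$ and its inverse are regular at all points
of codimension one. By the Cohen--Macaulay property they are regular
everywhere.
\end{proof}

\section{Local structure of the moduli stacks}\label{loc}

Fix a power $n>1$ of a prime $p$ and an integer $r\ge1$. Let $K$ be the kernel
of the universal polarization. Let $Z(n,r)\subset\cA_{g,d}$ be the substack
where $K_n$ is locally free of order $n^{2r}$ and the fibers of $K_p$ have order
$p^{2r}$. The first condition defines a locally closed substack. On it the
fibers of $K_p$ have order at least $p^{2r}$, so the second condition is open.

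\begin{thm}\label{CM}
The stack $Z(n,r)$ is Cohen--Macaulay and flat over $\Z$, with fibers of pure
dimension $g(g+1)/2$.
\end{thm}

Over $\Z[\frac1p]$ this stack is open in $\cA_{g,d}$. So we fix a point $x$ of
$Z(n,r)$ over an algebraically closed field $k$ of characteristic $p$, and put
$W=W(k)$.

For $(A,\lambda)$ in $Z(n,r)$ put $A'=A/K_n$. We get homomorphisms
\begin{equation}\label{diagram}
u:A\to A',\qquad u':A'\to A,\qquad\lambda':A'\to\hat A
\end{equation}
with $u'u=n$ and $\lambda'u=\lambda$. Deforming $x$ in $Z(n,r)$ is the same as
deforming this diagram. Indeed, in a deformation of the diagram $\ker u$ is a
flat subgroup of $K_n$ with the same closed fiber, so it equals $K_n$. Note that
$\hat u'\lambda'$ is a polarization of $A'$, since its pull-back by $u$ is
$n\lambda$.

Let $M$, $M'$ be the first de Rham homology modules of $A$, $A'$, and let
$F\subset M$, $F'\subset M'$ be the Hodge filtrations. The map $\lambda'$ gives
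a bilinear form $\beta$ on $M'\times M$, and we have
\begin{gather}
\beta(uy,y)=0,\qquad\beta(y',u'y')=0\qquad(y\in M,\ y'\in M'),\label{alt}\\
uF\subset F',\qquad u'F'\subset F,\qquad\beta(F',F)=0.\label{fil}
\end{gather}
The identities (\ref{alt}) say that the forms attached to $\lambda$ and
$\hat u'\lambda'$ are alternating. They also hold for the values of the crystals
on artinian square-zero thickenings, even if $p=2$. To see this, write the
deformation ring of a polarized abelian variety as $W[[t]]/I$. It is a flat
complete intersection, so $W[[t]]/I^2$ has no $p$-torsion. Over this ring a
skew-symmetric form is alternating, and the general case follows by base change.

By a {\it quadruple} over a local $W$-algebra with residue field $k$ we mean
free modules $M$, $M'$ of rank $2g$, with maps $u:M\to M'$ and $u':M'\to M$, such
that $uu'=n$, $u'u=n$, and $u$, $u'$ have ranks $2g-2r$, $2r$ over $k$. A
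{\it basis} of a quadruple consists of a row $\bx$ of $2g-2r$ vectors of $M$ and
a row $\bx'$ of $2r$ vectors of $M'$, such that each of the rows $u\bx$, $u'\bx'$
is independent over $k$. Then $(\bx,u'\bx')$ is a basis of $M$, and $(u\bx,\bx')$
is a basis of $M'$. So a basis identifies the quadruple with a standard one, and
bases depend smoothly on $4g^2$ parameters. A form $\beta$ satisfying
(\ref{alt}) is given by two alternating matrices $\beta(u\bx,\bx)$,
$\beta(\bx',u'\bx')$ and an arbitrary matrix $\beta(\bx',\bx)$. The remaining
block is
$$\beta(u\bx,u'\bx')=-n\cdot\beta(\bx',\bx)^t.$$
Thus these forms make up an affine space of dimension $\binom{2g}2$.

Let $\cM$ be the $W$-scheme of triples $(\beta,F,F')$ on the standard quadruple,
where $F$, $F'$ are subbundles of rank $g$, subject to (\ref{alt}) and
(\ref{fil}). Its generic fiber is a vector bundle of rank
$\binom{2g}2-\binom g2$ over a Grassmannian of dimension $g^2$.

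Let $\DM\subset\DM'$ be the covariant Dieudonn\'e modules of $A$, $A'$ at $x$,
with operators $\sF$, $\sV$ and polarization form $\langle\ ,\ \rangle$. By the
definition of $Z(n,r)$ there is an orthogonal decomposition of $W$-modules
$\DM=\DM_0\oplus\DM_1$, where $\DM_1$ has rank $2r$, and the form is unimodular
on $\DM_0$ and divisible by $n$ on $\DM_1$. If $\DM^\vee$ is the dual lattice,
then
$$\DM'=\DM^\vee\cap n^{-1}\DM=\DM_0\oplus n^{-1}\DM_1.$$
At $x$ we have $M=\DM/p\DM$ and $F=\sV\DM/p\DM$, and similarly for $M'$, $F'$.
The map $u$ is induced by the inclusion, $u'$ by multiplication by $n$, and
$\beta$ by $\langle\ ,\ \rangle$. In particular we get a quadruple over $k$,
with $\ker u=u'M'$ and $\ker u'=uM$.

Choose rows $\ba$ in $F$ and $\bb$ in $F'$ such that $u\ba$ and $u'\bb$ are
bases of $uF$ and $u'F'$. Choose rows $\be$ in $M$ and $\be'$ in $M'$ such that
$(u\ba,u\be)$ is a basis of $F'\cap uM$, and $(u'\bb,u'\be')$ is a basis of
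$F\cap u'M'$. Both $\be$ and $\be'$ have length $w=g-\dim uF-\dim u'F'$.
Complete $(\ba,\be)$ and $(\bb,\be')$ to a basis of the quadruple. This gives a
point $m\in\cM(k)$.

\begin{lem}\label{nondeg}
If $w>0$, then $n=p$, and the alternating matrices $\beta(u\be,\be)$ and
$\beta(\be',u'\be')$ are invertible.
\end{lem}

\begin{proof}
Let $\varphi$ be $\sF$ or $\sV$. Consider the form $\langle\ ,\ \rangle$ modulo
$p$ on $\DM$. Its radical is $\DM\cap p\DM'$. The submodule $\varphi\DM$ is
isotropic, and its orthogonal is $\DM\cap\varphi\DM^\vee=\DM\cap\varphi\DM'$.
So the form is non-degenerate on
$$Q_\varphi=(\DM\cap\varphi\DM')\big/\big(\varphi\DM+(\DM\cap p\DM')\big).$$
The map $u$ identifies $Q_{\sV}$ with $(F'\cap uM)/uF$. Hence $\be$ gives a basis
of $Q_{\sV}$, and $\beta(u\be,\be)$ is invertible.

Suppose that $p^2\mid n$. Then
$\sV^{-1}\DM\cap\DM'\subset p^{-1}\DM\cap\DM'=\DM_0\oplus p^{-1}\DM_1$, and the
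form is integral on this lattice. So it is divisible by $p$ on
$\DM\cap\sV\DM'$. Hence $Q_{\sV}=0$ and $w=0$.

Let $n=p$. Then $u'$ identifies $(\DM'\cap\sF^{-1}\DM)/(\sV\DM'+\DM)$ with
$(F\cap u'M')/u'F'$, so $\be'$ gives a basis of the former space. In this basis
$\beta(\be',u'\be')$ is the matrix of $p\langle\ ,\ \rangle$. The operator $\sF$
maps this space bijectively onto $Q_{\sF}$, and $\langle\sF y,\sF z\rangle$ is the
Frobenius conjugate of $p\langle y,z\rangle$. So this matrix is invertible too.
\end{proof}

\begin{lem}\label{model}
At the point $m$ the scheme $\cM$ is Cohen--Macaulay and flat over $W$, of
relative dimension $\binom{2g}2+\binom{g+1}2$.
\end{lem}

\begin{proof}
Consider deformations of $m$ over artinian local rings. Call a {\it frame} a
lifting of the chosen basis, together with $w\times w$ matrices $X$, $Y$ which
vanish over $k$ and satisfy $XY=YX=n$, such that
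$$F=\langle\ba,u'\bb,\bff\rangle,\qquad F'=\langle u\ba,\bb,\bff'\rangle,$$
where
\begin{equation}\label{ff}
\bff=\be X+u'\be',\qquad\bff'=u\be+\be'Y.
\end{equation}
Here the lifted vectors are denoted by the same letters. In a frame one has
\begin{equation}\label{uf}
u\bff=\bff'X,\qquad u'\bff'=\bff Y.
\end{equation}

We claim that frames lift along small extensions. First lift $\ba,\bff$ to $F$
and $\bb,\bff'$ to $F'$. Subtracting combinations of $\ba$ from $\bff$, and of
$\bb$ from $\bff'$, we may assume that
$$u\bff=\bb P+\bff'X,\qquad u'\bff'=\ba P'+\bff Y$$
for some matrices $P,P',X,Y$. Applying $u'$ to the first equation and $u$ to the
second gives $P=0$, $P'=0$ and $XY=YX=n$. So (\ref{uf}) holds. Now lift $\be$
and $\be'$ arbitrarily. By (\ref{uf}), the errors in the two equations
(\ref{ff}) are annihilated by $u$ and by $u'$ respectively. Over $k$ we have
$\ker u=u'M'$ and $\ker u'=uM$, so the errors can be removed by changing $\be'$
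and $\be$. The other basis vectors are lifted arbitrarily. This proves the claim.

Thus framed deformations are formally smooth over the completion of $\cM$ at
$m$. They are also formally smooth over the formal scheme $\cP$ of triples
$(X,Y,\beta)$, where $\beta$ is written in the frame, with the equations
$XY=YX=n$ and $\beta(F',F)=0$. By (\ref{alt}) and (\ref{uf}), the last equation
is equivalent to $\beta(\bff',\bff)=0$ together with
\begin{gather*}
\beta(u\ba,\ba)=0,\qquad\beta(\bb,\ba)=0,\qquad\beta(\bb,u'\bb)=0,\\
\beta(u\be,\ba)=-Y^t\beta(\be',\ba),\qquad
\beta(\bb,u'\be')=-\beta(\bb,\be)X.
\end{gather*}
These five equations just eliminate some coordinates of $\beta$. They do not
involve the restriction $\beta_0$ of $\beta$ to
$\langle u\be,\be'\rangle\times\langle\be,u'\be'\rangle$. So $\cP$ is formally
smooth over the formal scheme $\cP_0$ of triples $(X,Y,\beta_0)$ with $XY=YX=n$
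and $\beta_0(\bff',\bff)=0$. It remains to show that $\cP_0$ is Cohen--Macaulay
and flat; the dimension of $\cM$ is then read off from its generic fiber.

For $w=0$ there is nothing to prove. Let $w>0$, and apply Lemma \ref{nondeg}.
Over the smooth formal scheme of all $\beta_0$, we can bring $\beta_0$ to the sum
of two standard symplectic forms. Namely, add combinations of $u\be$ to $\be'$
to get $\beta_0(\be',\be)=0$, and then choose symplectic bases. The matrices $X$
and $Y$ are local coordinates on the Grassmannians of the subspaces
$\langle\bff\rangle$ and $\langle\bff'\rangle$. The equations of $\cP_0$ say that
these subspaces are orthogonal, and are mapped to each other by $u$ and $u'$.
Hence $\cP_0$ is the product of a smooth formal scheme and a completion of the
Rapoport--Zink local model $\mathbf M^{\rm loc}_{\{w/2,\,3w/2\}}$ for
$\Sp_{2w}$. G\"ortz proved that this local model is flat, and that its special
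fiber is reduced, irreducible and Cohen--Macaulay (\cite{Go}, Theorem 2.1 and the
first step of its proof).
\end{proof}

\begin{proof}[Proof of Theorem \ref{CM}]
Let $R$ be the deformation ring of $x$ in $Z(n,r)$. Let $R^\square$ classify
deformations together with a lifting of the chosen basis of the quadruple. It is
a ring of power series in $4g^2$ variables over $R$. It receives a homomorphism
from the completed local ring $\hat\cO$ of $\cM$ at $m$.

Let $R_2\to R_1$ be a small extension of artinian local rings, with kernel $I$.
Take an $R_1$-point $\xi$ of $R^\square$, and a point $(\beta,F,F')\in\cM(R_2)$
lifting its image. The crystals of the diagram (\ref{diagram}) give a quadruple
over $R_2$, with a form $\wt\beta$ satisfying (\ref{alt}). By the
Grothendieck--Messing theorem \cite{Me}, liftings of the diagram correspond to
liftings of the Hodge filtrations satisfying (\ref{fil}) for $\wt\beta$. So the
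liftings of $\xi$ with image $(\beta,F,F')$ correspond to those liftings of the
basis in which $\wt\beta$ equals $\beta$. The liftings of the basis form a torsor
under $k^{4g^2}\ot I$. The difference $\wt\beta-\beta$ lies in
$k^{\binom{2g}2}\ot I$, and it varies with the basis through a linear map
$$\partial:k^{4g^2}\to k^{\binom{2g}2}$$
depending only on $x$. Thus $\hat\cO\to R^\square$ has relative tangent space
$\ker\partial$, and an obstruction theory with values in
$\operatorname{coker}\partial$. It follows that
$$R^\square\simeq\hat\cO[[t_1,\ldots,t_a]]/(f_1,\ldots,f_b),\qquad
a-b=4g^2-\tbinom{2g}2.$$
By Lemma \ref{model}, the ring $\hat\cO[[t_1,\ldots,t_a]]$ is Cohen--Macaulay of
dimension $1+b+4g^2+\binom{g+1}2$. On the other hand,
$\dim R^\square/pR^\square\le4g^2+\binom{g+1}2$, since $Z(n,r)$ is a substack of
$\cA_{g,d}$. Hence equality holds, and $f_1,\ldots,f_b,p$ is a regular sequence.
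So $R$ is Cohen--Macaulay and flat over $W$, of relative dimension
$\binom{g+1}2$.
\end{proof}

\section{The upper bounds}\label{bounds}

Put $N_0=4\cdot\gcd(3,d)$. Let $c_0=N_0$ if $d$ is even, and $c_0=2N_0$ if $d$
is odd.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $g\ge2$. The integer $c_0$ is admissible for all types. So (1) follows from
Corollary \ref{extend} with $Z=\cA_{g,d}$. On $Z(n,r)\ot\Q$ the last $r$ of the
numbers $d_i$ are divisible by $n$. So $n^{r-1}$ divides $d_1\cdots d_{g-1}$, and
$c_0/\gcd(12,n^{r-1})$ is admissible. Thus (2) follows from Corollary
\ref{extend} and Theorem \ref{CM}.

For $g=1$ we have $r=1$, so only (1) has to be proved. By the K\"unneth formula,
the class $\De^*(L\boxtimes L_1)$ for $A\times_SA$ differs from $\De^*(L)$ by a
multiple of $\De(L_1)$. Since $4\cdot\De(L_1)=0$ by the case $d=1$, we are
reduced to $g=2$.
\end{proof}

We will use the following observation twice. Let $q\in\{2,3,4\}$ divide
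$d_1\cdots d_{g-1}$, let $p$ be the prime dividing $q$, and let $r$ be the number
of the $d_i$ divisible by $p$. Then $r\ge2$. Put $n=4$ if $q=4$ and $r=2$, and
$n=p$ otherwise. Then
\begin{equation}\label{obs}
q\mid n^{r-1},\quad\text{and every family of type $D$ lies in $Z(n,r)$.}
\end{equation}

\begin{proof}[Proof of the equality in Theorem \ref{main1}]
Write $\gcd(12,d_1\cdots d_{g-1})=q_2q_3$, with $q_2\mid4$ and $q_3\mid3$. By
(\ref{obs}) and Theorem \ref{main2}, $\De^*(L)$ is annihilated by $N_0/q_2$ and
by $N_0/q_3$. The greatest common divisor of these integers is $N(D)$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{main3}]
We use the following property of a seminormal scheme $S$. A finite bijective
morphism from a reduced scheme to $S$, inducing isomorphisms of residue fields,
is an isomorphism.

We may assume that $g\ge2$. Let $N$ be the least common multiple in question. It
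divides $N_0$. Let $p$ be a prime dividing $N_0/N$, let $q$ be the largest power
of $p$ dividing $N_0/N$, and put $c=c_0/q$. As in the previous proof, it suffices
to show that $\cD^c(L)$ is trivial.

Let $T\to S$ be the $\mu_q$-torsor of $q$-th roots of $s_{c_0}(L)$ in $\cD^c(L)$.
Over any $S$-scheme which maps to a stack $Z(n,r)$ with $q\mid n^{r-1}$, this
torsor has the section $s_c(L)$. By (\ref{obs}) this applies to every point of
$S$. It also applies to the open and closed pieces of $S[\frac1p]$ on which the
$p$-part of the type is constant. So we get a section over $S[\frac1p]$. Let
$T'\subset T$ be the union of its image with $T\ot\F_p$. This is a closed subset,
which we give the reduced structure. Over a point of characteristic $p$, the
fiber of $T$ is a trivial $\mu_q$-torsor, so it has a single point, which is
rational. Hence $T'\to S$ is finite and bijective, with trivial extensions of
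residue fields. It is therefore an isomorphism, and $T$ has a section.
\end{proof}

\section{Complements}\label{comp}

\subsection{Optimality}
We prove the second assertion of Theorem \ref{main1}. Like Maillot and R\"ossler,
we use products of elliptic curves. By \cite{FO}, for every field $k$ the Picard
group of the stack of elliptic curves over $k$ is cyclic of order $12$, generated
by $\om_E$. Let $S$ be the $\PGL_3$-torsor over this stack formed by the
trivializations of $\mathbb P(\pi_*L_3)$. It is a smooth $k$-variety. Invertible
functions on $\PGL_3$ are constant, so $\om_E$ still has order $12$ in $\Pic(S)$.

Let $E$ be the universal curve over $S$, and let $E_0$ be a fixed elliptic curve
over $k$. The line bundle $L=L_{d_1}\boxtimes\cdots\boxtimes L_{d_g}$ on
$E_0^{g-1}\times E$ has type $D$. By \cite{Po}, Proposition 5.1, on $E$ we have
$\det\pi_*L_n=\big(\binom n2+1\big)\cdot\om_E$. The K\"unneth formula gives
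$$\De^*(L)=d_1\cdots d_{g-1}\cdot t\cdot\om_E,$$
where $t=d_g^2+2$ for odd $d$, and $t=d_g^2/2+1$ for even $d$. In both cases $t$
is odd, and it is divisible by $3$ exactly when $d$ is not. So $\De^*(L)$ has
order $N(D)$. \qed

\subsection{A non-reduced base}
To finish the proof of Theorem \ref{main3}, we construct a family with
$4\cdot\De(L)\ne0$, all of whose fibers have type $(3,3)$. Note that $N(3,3)=4$.

Let $R$ be the ring of integers of a sufficiently large finite extension of
$\Q_3$. Let $E$ be an elliptic curve over $R$ with an automorphism $\zeta$ of
order $3$. Its closed fiber is supersingular. Put $C=\ker(1-\zeta)\subset E_3$,
and choose $Q\in E_3(R)$ outside $C$. Let $E'$ be an elliptic curve over $R$ with
a point $P$ of order $3$ whose reduction is nonzero. Put $B=E\times E'$ and
$N=L_1\boxtimes L_1$, and identify $B$ with $\hat B$. The group $G=\Z/3\Z$ acts
on $B$ through $\zeta$. The subgroup $H\simeq C\times\Z/3\Z$ generated by
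$C\times0$ and $(Q,P)$ is $G$-stable. Let $\alpha:A\to B$ be the isogeny dual to
$B\to B/H$, and let $L=\alpha^*N$. Then $G$ acts on the pair $(A,L)$, which has
degree $9$.

Since $Q$ reduces to zero, the closed fiber of $H$ is $C\times\langle P\rangle$.
So the closed fiber of $(A,L)$ is a product of two elliptic curves with line
bundles of degree $3$, and has type $(3,3)$.

Over the fraction field we have $V_L=\bigoplus_{y\in H}H^0(B,N\ot P_y)$, where
$P_y$ is the line bundle corresponding to $y$. A generator of $G$ preserves the
three summands with $y\in C$. It permutes the other six in two cycles, which
contribute $1$ to its determinant. For $0\ne y\in C$, a nonzero section of
$L_1\ot P_y$ on $E$ does not vanish at the origin, so it is invariant. For $y=0$
we have $H^0(E,L_1)\simeq\om_E$, on which $G$ acts by a faithful character
$\psi$. The group $G$ acts on $\om_A$ by $\psi$ as well. Hence it acts on the
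line $\cD^2(L)$ by $\psi^{2+9}$. This character is still faithful modulo $3$,
because a primitive cube root of unity is not congruent to $1$ modulo $3$.

Put $\overline R=R/3R$. Let $G$ act freely on $E'_{\overline R}$ by translation
by $P$, and let $S$ be the quotient. The constant family $(A,L)$ over
$E'_{\overline R}$, with the diagonal action of $G$, descends to a pair over $S$.
All its fibers have type $(3,3)$. A trivialization of $\cD^8(L)$ on $S$ would give
an invariant trivialization on $E'_{\overline R}$. Since
$H^0(E'_{\overline R},\cO)=\overline R$, this would force $\psi^{44}=1$ in
$\overline R$, which is false. So $4\cdot\De(L)\ne0$. \qed

\end{document}
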